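\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathscr C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\md}{\mathrm d}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Effective conductances of supercritical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J$ be a summable, invariant and irreducible kernel on $\Z^d$, $d\ge2$, or on any transitive graph of superlinear growth, and open each pair $\{x,y\}$ independently with probability $1-e^{-\beta J(x,y)}$. We show that if the random walk with jump rates $J$ is transient, then for every $\beta>\beta_c$ the effective conductances of the percolation graph are comparable to those of the network $J$. The constants do not depend on the sets between which the conductance is measured, and the probability of failure is exponentially small in the conductance. No regularity of $J$ is assumed. This reverses an inequality of B\"aumler. In particular, the supercritical cluster on $\Z^d$, $d\geq 2$, is transient if and only if the walk with jump rates $J$ is transient.
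\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $G$ be an infinite, connected, locally finite graph with vertex set $V$, and let $\Gamma$ be a group of automorphisms of $G$ that acts transitively on $V$. A \emph{kernel} is a symmetric $\Gamma$-invariant function $J:V\times V\to[0,\infty)$ with $J(x,x)=0$ and $|J|:=\sum_yJ(x,y)<\infty$, such that the pairs with $J(x,y)>0$ form a connected graph. The main example is $V=\Z^d$ with $J(x,y)=J(y-x)$.

A kernel defines two electric networks. In the first, the pair $e=\{x,y\}$ has conductance $J_e=J(x,y)$. On $\Z^d$ the associated random walk has i.i.d.\ steps with law $J/|J|$. We call $J$ transient or recurrent according to the type of this network. The second network is long-range percolation. Under $\p_\beta$, each pair $e$ is open independently with probability $1-e^{-\beta J_e}$, and the open pairs have conductance one. We denote this network by $\omega$, and we write $\beta_c$ for the critical value above which it has an infinite cluster.

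For a network $c$ put $\cE_c(f)=\sum_{\{x,y\}}c_{\{x,y\}}(f(x)-f(y))^2$. For a finite set $A\subset V$ and any set $B\subset V\setminus A$, let
\[
\C_c(A,B)=\inf\big\{\cE_c(f): f \text{ has finite support},\ f=1\text{ on }A,\ f=0\text{ on }B\big\}.
\]
This is the effective conductance between $A$ and $B\cup\{\infty\}$. For $B=\emptyset$ it is the capacity of $A$.

B\"aumler \cite{B} raised the question of how the walks on these two networks compare. He proved an inequality \cite[Lemma 3.2]{B} which in our setting reads
\begin{equation}\label{eq:jensen}
\E_\beta\,\C_\omega(A,B)\le\beta\,\C_J(A,B),
\end{equation}
and deduced that all clusters are recurrent if $J$ is recurrent. Inequality \eqref{eq:jensen} can be very far from an equality. On $\Z$, for $J(z)\asymp |z|^{-2}$ and with all nearest-neighbor edges open, the resistance from the origin to distance $n$ grows like a power of $n$ \cite{DFH}, although it is of order $\log n$ in the network $J$. Our main theorem says that for transient kernels on graphs of superlinear growth, only a constant factor is lost in the whole supercritical phase.

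\begin{theorem}\label{theo:main}
Suppose that $G$ has superlinear volume growth and that $J$ is transient. For every $\beta>\beta_c$ there is $c>0$ such that, for all finite $A\subset V$ and all $B\subset V\setminus A$,
\[
c\,\C_J(A,B)\le\E_\beta\,\C_\omega(A,B)\le\beta\,\C_J(A,B)
\]
and
\[
\p_\beta\Big(c\,\C_J(A,B)\le\C_\omega(A,B)\le3\beta\,\C_J(A,B)\Big)\ge1-2e^{-c\,\C_J(A,B)}.
\]
\end{theorem}

The theorem applies in particular to Bernoulli bond percolation on every transient transitive graph at every $p>p_c$. To our knowledge it is new in that generality as well. Taking a single vertex for $A$, we obtain an exact criterion for transience.

\begin{corollary}\label{coro:type}
Suppose that $G$ has superlinear growth, and let $\beta>\beta_c$. If $J$ is transient, then almost surely $\omega$ has a transient cluster. If $J$ is recurrent, then almost surely it has none. In particular, the infinite cluster on $\Z^d$, $d\ge2$, is transient if and only if
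\[
\int_{[-\pi,\pi]^d}\frac{\md\xi}{\sum_zJ(z)(1-\cos(\xi\cdot z))}<\infty .
\]
\end{corollary}

For example, take $J(z)=\|z\|^{-4}(\log\log(10+\|z\|))^b$ on $\Z^2$. Near the origin the denominator above is of order $\|\xi\|^2\log(1/\|\xi\|)(\log\log(1/\|\xi\|))^b$. So the cluster is transient exactly when $b>1$. On $\Z^d$ we can also compute the conductance of an annulus. Let $\Lambda_n=\{-n,\dots,n\}^d$.

\begin{corollary}\label{coro:annuli}
Let $J$ be a transient kernel on $\Z^d$, $d\ge2$, and let $\beta>\beta_c$. Almost surely, for all large $n$ of the form $2^k$, and with deterministic constants,
\[
\C_\omega(\Lambda_n,\Z^d\setminus\Lambda_{2n})\asymp n^{d-2}\sum_zJ(z)\min(\|z\|_\infty,n)^2 .
\]
\end{corollary}

Transience of supercritical clusters was first proved by Grimmett, Kesten and Zhang \cite{GKZ} for bond percolation on $\Z^d$, $d\ge3$. Berger \cite{Berger} determined the type of the cluster for $J(z)\sim\|z\|^{-s}$ in dimensions one and two, and B\"aumler \cite{B2} proved transience for a class of long-range models in $d\ge3$. For bond percolation on transient Cayley graphs, transience of the infinite clusters was conjectured by Benjamini, Lyons and Schramm \cite{BLS}. It was proved on all transient transitive graphs by Hutchcroft \cite{H} for $p$ close to one, using \cite{DGRSY}, and by Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion \cite{DERST} for all $p>p_c$. The last two proofs go through anchored isoperimetric inequalities; see also \cite{DLRSV}. Isoperimetry does not determine conductances. For instance, all the planar kernels in the example above have an isoperimetric profile of order $\sqrt n$. Quantitative information about the walk is available from heat kernel estimates for bond percolation on $\Z^d$ \cite{Barlow} and for power-law kernels \cite{CS,CCK}. Recurrence of dependent models, the other subject of \cite{B}, has been developed further in \cite{BLM}.

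Our input from percolation theory is the following result of M\"onch, which extends the supercritical sharpness theorem of \cite{DERST}. Let $I(n)$ be the least number of edges of $G$ leaving a finite set with at least $n$ vertices. Let $K_S$ be the union of the clusters that meet $S$.

\begin{theorem}[M\"onch \cite{M}]\label{theo:input}
Suppose that $G$ has superlinear growth, and let $\beta_0>\beta_c$. There are $\ell,C<\infty$ and $c>0$ with the following properties. The pairs at distance at most $\ell$ with $J>0$ form a connected graph. Percolation with parameter $\beta_0$ restricted to these pairs satisfies
\begin{equation}\label{eq:sharp}
\p(n\le|K_S|<\infty)\le Ce^{-cI(n)}\qquad\text{for all finite }S\subset V\text{ and all }n\ge1.
\end{equation}
\end{theorem}

In this form, the statement is \cite[Theorem A]{M} at a slightly smaller parameter, followed by \cite[Lemma 3.1]{M} with $k=0$ and $m\to\infty$.

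In Section \ref{sec:cond} we reduce Theorem \ref{theo:main} to a moment bound for the resistance from one vertex to infinity. For graphs of at least cubic growth, this bound follows from \eqref{eq:sharp}. For quadratic growth every finite-range subgraph is recurrent, so the long edges have to carry the flow. Section \ref{sec:random} shows that they can do so whenever $J$ is transient, and Section \ref{sec:flows} completes the proof. We do not treat $\beta=\beta_c$. Graphs of linear growth also remain open, apart from the case in Remark \ref{rem:line}.

\section{Conductances of percolation clusters}\label{sec:cond}

In this section and in Section \ref{sec:flows}, $G$ has superlinear growth and $J$ is transient. Constants $c,C$ may change from line to line and may depend on $G$, $J$ and $\beta$. Theorem \ref{theo:main} follows from two lemmas.

\begin{lemma}\label{lem:mean}
For every $\beta>\beta_c$ there is $c>0$ such that $\E_\beta\,\C_\omega(A,B)\ge c\,\C_J(A,B)$ for all $A,B$.
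\end{lemma}

\begin{lemma}\label{lem:conc}
For $0<\beta'<\beta$ there is $\lambda>0$ such that, for all $A,B$,
\[
\E_\beta\exp\big(-\lambda\,\C_\omega(A,B)\big)\le\exp\big(-\lambda\,\E_{\beta'}\,\C_\omega(A,B)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:main} given Lemmas \ref{lem:mean} and \ref{lem:conc}]
We drop $A,B$ from the notation. The first assertion is \eqref{eq:jensen} together with Lemma \ref{lem:mean}. Fix $\beta'\in(\beta_c,\beta)$. Lemma \ref{lem:mean} at $\beta'$ and Lemma \ref{lem:conc} give $\E_\beta e^{-\lambda\C_\omega}\le e^{-\lambda c\C_J}$. By Markov's inequality, $\p_\beta(\C_\omega\le c\,\C_J/2)\le e^{-\lambda c\C_J/2}$.

For the upper tail, let $f$ be an admissible function with values in $[0,1]$. By independence, $\E_\beta e^{\cE_\omega(f)}\le e^{(e-1)\beta\cE_J(f)}$. Hence $\E_\beta e^{\C_\omega}\le e^{(e-1)\beta\C_J}$, and $\p_\beta(\C_\omega>3\beta\C_J)\le e^{-\beta\C_J}$.
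\end{proof}

\begin{proof}[Proof of Corollaries \ref{coro:type} and \ref{coro:annuli}]
For transient $J$ we have $\E_\beta\C_\omega(\{x\},\emptyset)>0$. So a transient cluster exists with positive probability, and almost surely by ergodicity. The statement for recurrent kernels is \cite[Theorem 1.3]{B}. On $\Z^d$ the infinite cluster is unique \cite{GKN}, and the integral is a multiple of the resistance to infinity in the network $J$; see \eqref{eq:fourier} below.

For Corollary \ref{coro:annuli}, denote the right-hand side by $\sigma(n)$. A cutoff function with Lipschitz constant $1/n$ shows that $\C_J(\Lambda_n,\Z^d\setminus\Lambda_{2n})\le C\sigma(n)$. Conversely, let $f$ be admissible, let $z\neq0$, and put $i=\lceil4n/\|z\|_\infty\rceil$. Then
\[
i^2\|f-f(\cdot+z)\|_2^2\ge\|f-f(\cdot+iz)\|_2^2\ge|\Lambda_n| .
\]
Summing over $z$ with weights $J(z)/i^2$ gives $\cE_J(f)\ge c\sigma(n)$. Finally, for $\|\xi\|\le2^{-k}$ we have $\sum_zJ(z)(1-\cos(\xi\cdot z))\le C2^{-kd}\sigma(2^k)$. Thus transience implies $\sum_k1/\sigma(2^k)<\infty$, and we conclude by Theorem \ref{theo:main} and the Borel--Cantelli lemma.
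\end{proof}

\subsection{The proof of Lemma \ref{lem:conc}}

The argument trades an increase of the parameter for a tail bound, in the spirit of \cite{ACCFR}.

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $p_e$ and $p_e'$ be the edge probabilities at $\beta$ and $\beta'$. As $J$ is bounded, $p_e/p_e'$ is bounded away from one. So we can choose $\lambda>0$ with $p_e(1-e^{-\lambda})\ge\lambda p_e'$ for all $e$. By concavity, for $s\in[0,1]$,
\[
\E_\beta e^{-\lambda s\omega(e)}=1-p_e(1-e^{-\lambda s})\le1-p_es(1-e^{-\lambda})\le e^{-\lambda sp_e'} .
\]
Consider the functions $F$ of finitely many edges that increase by an amount in $[0,1]$ whenever one edge is opened. This class is preserved by fixing some edges and by averaging over some edges. The display and induction on the number of edges therefore give $\E_\beta e^{-\lambda F}\le e^{-\lambda\E_{\beta'}F}$.

Let $\Lambda\supset A$ be finite, enumerate the pairs, and let $F$ be the conductance $\C_\omega(A,B\cup\Lambda^c)$ computed with the first $n$ pairs only. Then $F$ is in our class, because minimizers can be taken with values in $[0,1]$. Let $n\to\infty$ and then $\Lambda\uparrow V$. All these variables are dominated by the number of open edges that meet $A$, so the lemma follows.
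\end{proof}

\subsection{The proof of Lemma \ref{lem:mean}}

Fix $\beta_0\in(\beta_c,\beta)$, put $\eta=(\beta-\beta_0)/3$, and take $\ell$ from Theorem \ref{theo:input}. We call the pairs at distance at most $\ell$ with $J>0$ \emph{short edges}. They form a transitive graph of bounded degree that is bi-Lipschitz equivalent to $G$. From now on, distances $d(x,y)$ and balls $B_r(x)$ refer to this graph. By transitivity there is $q>0$ with $1-e^{-\eta J_e}\ge q$ for all short edges $e$.

\begin{notation}
Let $\omega^0,\omega^1,\zeta,\zeta'$ be independent percolations. The first has parameter $\beta_0$ and uses only short edges. The other three have parameter $\eta$ and use all pairs. Their union is stochastically dominated by $\p_\beta$. Let $W$ be the union of the infinite clusters of $\omega^0$.

A family $(X_i)$ of non-negative random variables is \emph{tame} if $\sup_i\E X_i^p<\infty$ for every $p\ge1$. Finite sums, finite products and conditional expectations of tame families are tame.
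\end{notation}

The following lemma is proved in Section \ref{sec:flows}.

\begin{lemma}\label{lem:ties}
One can choose, as a function of $\omega^0$, a self-avoiding path $\gamma_x$ of short edges from each $x\in V$ to a vertex $\pi(x)\in W$, such that the following holds. Let $T_x$ be the number of edges of $\gamma_x$ that are closed in $\omega^0$. Let $N_x$ be the number of $y\in V$ for which $\gamma_y$ and $\gamma_x$ share a vertex. Let $R_x$ be the effective resistance from $\pi(x)$ to infinity in $\omega^0\cup\omega^1$. Then the families
\[
q^{-T_x},\qquad|\gamma_x|,\qquad N_x,\qquad\E[R_x\mid\omega^0],\qquad x\in V,
\]
are tame.
\end{lemma}

The idea behind Lemma \ref{lem:mean} is to imitate a flow of the network $J$. We use a pair $\{x,y\}$ only if it is open and both $\gamma_x$ and $\gamma_y$ are open, and we divide its flow by the probability of this event. This violates the node law at $x$ and $y$. We send the excess to infinity through $\pi(x)$ and $\pi(y)$. The corrections have long range, but they have mean zero, so most of them are orthogonal to each other.

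\begin{proof}[Proof of Lemma \ref{lem:mean} given Lemma \ref{lem:ties}]
By monotonicity we may replace $\omega$ by $\omega^0\cup\omega^1\cup\zeta\cup\zeta'$. Orient every pair. For a flow $\Theta$ write $\|\Theta\|^2=\sum_e\Theta(e)^2$. If $\Theta$ is supported on $\omega$ and $h$ has finite support, then summation by parts gives
\begin{equation}\label{eq:parts}
\Big|\sum_xh(x)\dv\Theta(x)\Big|\le\|\Theta\|\,\cE_\omega(h)^{1/2}.
\end{equation}
Let $\mathcal G=\sigma(\omega^0,\omega^1)$. Let $\Phi_x$ be the unit flow from $x$ to infinity that follows $\gamma_x$ and continues as the unit current from $\pi(x)$ in $\omega^0\cup\omega^1$. It is $\mathcal G$-measurable, and $\|\Phi_x\|^2\le2|\gamma_x|+2R_x$.

For a fixed finite set $D$ of short edges put $Z(D)=\one\{D\subset\zeta'\}/\p(D\subset\zeta')$, which is at most $q^{-|D|}$. Let $D_x$ be the set of edges of $\gamma_x$ that are closed in $\omega^0$. For a pair $e=(x,y)$ with $J_e>0$ let $p_e=1-e^{-\eta J_e}\ge cJ_e$, and define
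\[
Z_x=Z(D_x),\qquad Z_e=\frac{\zeta(e)}{p_e}Z(D_x\cup D_y),\qquad
Y_e=(Z_x-Z_e)\Phi_x-(Z_y-Z_e)\Phi_y .
\]
Given $\mathcal G$, both $Z_x$ and $Z_e$ have mean one. Let $F_e=Z_e\one_e+Y_e$, where $\one_e$ is the unit flow along $e$. If $\gamma_x$ is not open in $\omega$, then $Z_x=Z_e=0$, and likewise for $y$. Hence $F_e$ is supported on $\omega$. Its divergence is
\begin{equation}\label{eq:div}
\dv F_e=Z_x\delta_x-Z_y\delta_y .
\end{equation}

We claim that for real numbers $t_e$, finitely many of which are non-zero,
\begin{equation}\label{eq:energy}
\E\Big\|\sum_eJ_et_eF_e\Big\|^2\le C\sum_eJ_et_e^2 .
\end{equation}
The flows $Z_e\one_e$ have disjoint supports and $\E Z_e^2\le C/p_e$, so they satisfy this bound. It remains to treat the $Y_e$. Write $e\sim e'$ if $\gamma_u$ and $\gamma_{u'}$ share a vertex for some $u\in e$ and $u'\in e'$. If $e\not\sim e'$, then $Y_e$ and $Y_{e'}$ are independent and centered given $\mathcal G$, so $\E\langle Y_e,Y_{e'}\rangle=0$. Put
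\[
X_e=q^{-T_x-T_y}(\|\Phi_x\|+\|\Phi_y\|).
\]
Since $\|Y_e\|\le(1+\zeta(e)/p_e)X_e$, we have $\E\|Y_e\|^2\le4\,\E X_e^2/p_e$. For $e\ne e'$ we first average over $\zeta(e)$ and $\zeta(e')$. This replaces $\zeta(e)/p_e$ and $\zeta(e')/p_{e'}$ by one, and gives $|\E\langle Y_e,Y_{e'}\rangle|\le\E[X_eX_{e'}]$. Moreover,
\[
2|t_et_{e'}|X_eX_{e'}\le t_e^2X_e^2+t_{e'}^2X_{e'}^2,
\qquad
\sum_{e'\sim e}J_{e'}\le|J|(N_x+N_y).
\]
Together these estimates show that
\[
\E\Big\|\sum_eJ_et_eY_e\Big\|^2\le C\sum_{e=(x,y)}J_et_e^2\,\E\big[X_e^2(1+N_x+N_y)\big].
\]
Conditioning on $\omega^0$ and using Lemma \ref{lem:ties}, we see that the last expectation is bounded uniformly in $e$. This proves \eqref{eq:energy}.

Now let $\Lambda\supset A$ be finite, and let $h:V\to[0,1]$ be a measurably chosen minimizer for $\C_\omega(A,B\cup\Lambda^c)$. The deterministic function $g(x)=\E[Z_xh(x)]$ equals one on $A$ and zero on $B\cup\Lambda^c$. By \eqref{eq:parts}, \eqref{eq:div}, \eqref{eq:energy} and the Cauchy--Schwarz inequality,
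\[
\sum_{e=(x,y)}J_et_e\big(g(x)-g(y)\big)\le\Big(C\sum_eJ_et_e^2\Big)^{1/2}\big(\E\,\cE_\omega(h)\big)^{1/2}.
\]
Take $t_e=g(x)-g(y)$ on larger and larger finite sets of pairs. We obtain
\[
\C_J(A,B)\le\cE_J(g)\le C\,\E\,\C_\omega(A,B\cup\Lambda^c).
\]
Letting $\Lambda\uparrow V$ and using dominated convergence proves the lemma.
\end{proof}

\section{Random networks with long edges}\label{sec:random}

This section is independent of the previous one. Let $d\in\{1,2\}$. For a symmetric summable function $a:\Z^d\setminus\{0\}\to[0,\infty)$ put
\[
\psi_a(\xi)=\sum_za(z)(1-\cos(\xi\cdot z)).
\]
Integrals over $\xi$ are taken with respect to the uniform probability measure on the torus $[-\pi,\pi]^d$.

\begin{lemma}\label{lem:H}
Suppose that $\sum_zj(z)\le1$ and $\int\md\xi/\psi_j<\infty$. Let $H$ be the multigraph that consists of the nearest-neighbor edges of $\Z^d$ and, independently for each pair $\{u,v\}$, a Poisson number of further edges with mean $j(u-v)$. Using additional independent randomness, one can give the edges resistances $r(e)\in(0,\infty]$ such that, for a constant $C$ and every $u$,
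\[
\sum_{e\ni u}\frac1{r(e)}\le C\quad\text{almost surely},
\qquad
\E\,R_{\mathrm{eff}}(u\leftrightarrow\infty)\le1 .
\]
\end{lemma}

We add the edges in batches. Suppose that a pair receives an edge with small probability $\nu$, and that the resistance between its endpoints is currently $R$. Then the pair is worth at least a deterministic conductance of order $\nu/(1+R)$. This is a rigorous one-sided version of Bruggeman's differential effective medium approximation \cite{Bruggeman}, and is related to sampling by effective resistances \cite{SS}. The difficulty is that $R$ is bounded only once transience is known. We therefore derive a self-consistent inequality for the resulting deterministic network, and show that all its solutions are transient.

Consider a network $c$ with finite total conductance at each vertex. For a function $b$ on the vertices, put
\[
\cR_c(b)=\sup\big\{2\langle b,f\rangle-\cE_c(f): f\text{ has finite support}\big\}.
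\]
By Thomson's principle, this is the least energy $\sum_e\theta(e)^2/c_e$ of a flow $\theta$ with divergence $b$. In particular $\cR_c(\delta_u)$ is the resistance from $u$ to infinity. For the network with conductances $a_{\{u,v\}}=a(u-v)$, Plancherel's identity gives $\cE_a(f)=\int\psi_a|\hat f|^2$. So for finitely supported $b$,
\begin{equation}\label{eq:fourier}
\cR_a(b)=\int\frac{|\hat b|^2}{\psi_a}\,\md\xi,
\qquad
R_a(z):=\cR_a(\delta_0-\delta_z)=2\int\frac{1-\cos(\xi\cdot z)}{\psi_a(\xi)}\,\md\xi .
\end{equation}
Let $\iota$ be the indicator function of the neighbors of the origin. Every network $a$ below satisfies $a\ge\iota$, and therefore $R_a(z)<\infty$.

\begin{definition}
A random network $H$ \emph{dominates} $a$ if $\E\,\cR_H(\dv\theta)\le\sum_e\theta(e)^2/a_e$ for every deterministic flow $\theta$ with finite support.
\end{definition}

If $H$ dominates $a$, then
\begin{equation}\label{eq:dom}
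\E\,\cR_H(b)\le\cR_a(b)\qquad\text{for every }b.
\end{equation}
Indeed, restrict the optimal flow for $\cR_a(b)$ to larger and larger finite sets. The divergences converge pointwise to $b$. As $\cR_H$ is lower semicontinuous under pointwise convergence, \eqref{eq:dom} follows from Fatou's lemma.

\begin{lemma}\label{lem:batch}
Suppose that $H$ dominates $a$. Obtain $H'$ by adding $n_e$ edges to each pair $e=\{u,v\}$, where the $n_e$ are Poisson variables with means $\nu_e=\nu(u-v)$, independent of each other and of $H$. Suppose that the sum of the resistances of these $n_e$ edges has expectation at most $10\nu_e$. Then $H'$ dominates
\[
a'(z)=a(z)+\frac{\nu(z)}{10+R_a(z)} .
\]
\end{lemma}

\begin{lemma}\label{lem:static}
Suppose that $\int\md\xi/\psi_j<\infty$. There is $\kappa\ge1$ such that every symmetric summable $a$ with
\begin{equation}\label{eq:self}
a\ge\kappa\iota
\qquad\text{and}\qquad
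a(z)\ge\frac{j(z)}{125\,(1+R_a(z))^{3/2}}\quad\text{for all }z
\end{equation}
satisfies $\cR_a(\delta_0)\le1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:H} given Lemmas \ref{lem:batch} and \ref{lem:static}]
Let $H_0$ consist of the nearest-neighbor edges, each with resistance $1/\kappa$, and let $a_0=\kappa\iota$. Put $\varepsilon_i=2^{-i/2}/4$ for $i\ge0$, so that $\sum_i\varepsilon_i<1$. For each $z$ and each $i$ we reserve the intensity $\varepsilon_ij(z)$.

Given $H_n$ and $a_n$, we release every reserve $(z,i)$ with $R_{a_n}(z)<2^i$ that has not been released before. Let $\nu_n(z)$ be the total intensity released for $z$ in this step. We obtain $H_{n+1}$ by adding Poisson edges with intensity $\nu_n$, and we put $a_{n+1}=a_n+\nu_n/(10+R_{a_n})$. The sequences $a_n$ and $\nu_n$ are deterministic, and $\sum_n\nu_n\le j$. So all batches can be obtained by splitting the Poisson edges of $H$ at random. Edges that belong to no batch get infinite resistance.

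A new edge between $u$ and $v$ gets the resistance $k_u^2+k_v^2$, where $k_u$ is the number of Poisson edges at $u$ in the current and all earlier batches. The $i$-th edge added at $u$ thus has resistance at least $i^2$. This gives $\sum_{e\ni u}1/r(e)\le2d\kappa+2$. Since $k_u$ is Poisson with mean at most one, $\E(k_u+1)^2\le5$. By the Mecke formula, the hypothesis of Lemma \ref{lem:batch} holds. So $H_n$ dominates $a_n$ for all $n$, and $H$ dominates the increasing limit $a\le\kappa\iota+j$.

By \eqref{eq:fourier}, $R_{a_n}(z)\downarrow R_a(z)$. Let $i\ge0$ be minimal with $R_a(z)<2^i$, so that $2^i\le2(1+R_a(z))$. The reserve $(z,i)$ is released at some step. Hence
\[
a(z)\ge\frac{\varepsilon_ij(z)}{10+2^i}\ge\frac{2^{-3i/2}}{44}\,j(z).
\]
Thus $a$ satisfies \eqref{eq:self}, and we conclude by Lemma \ref{lem:static} and \eqref{eq:dom}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:batch}]
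Let $\theta$ be a finitely supported flow on the pairs with $a'>0$. Write $\theta=\theta_1+\theta_2$ with $\theta_1=(a/a')\theta$. Send the amount $\theta_2(e)/\nu_e$ through each of the $n_e$ new edges over $e$. The expected energy of this flow is at most $10\sum_e\theta_2(e)^2/\nu_e$. The divergence that remains to be produced is
\[
b=\dv\theta_1+\sum_{e=(u,v)}\theta_2(e)\Big(1-\frac{n_e}{\nu_e}\Big)(\delta_u-\delta_v).
\]
It is independent of $H$. The variables $1-n_e/\nu_e$ are independent and centered, with variances $1/\nu_e$. As $\cR_a$ is a quadratic form, \eqref{eq:dom} gives
\[
\E\,\cR_H(b)\le\E\,\cR_a(b)=\cR_a(\dv\theta_1)+\sum_{e=(u,v)}\frac{\theta_2(e)^2R_a(u-v)}{\nu_e}.
\]
Adding the two energies, we get
\[
\E\,\cR_{H'}(\dv\theta)\le\sum_e\frac{\theta_1(e)^2}{a_e}+\sum_e\frac{\theta_2(e)^2}{a'_e-a_e}=\sum_e\frac{\theta(e)^2}{a'_e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:static}]
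All constants in this proof are absolute. Put $M(\mu)=\int\md\xi/(\psi_a+\mu)$, and suppose that $\cR_a(\delta_0)=M(0)>1$. Then there is $m>0$ with $M(m)=1$. We will show that the jumps of large resistance have total $j$-mass at most $Cm$.

We first bound the growth of $M$. Let $v(\lambda)$ be the measure of $\{\psi_a\le\lambda\}$. Since $\psi_a(\xi+\xi')\le2\psi_a(\xi)+2\psi_a(\xi')$, this set contains the sum of $\{\psi_a\le\lambda/4\}$ with itself. Kneser's inequality \cite{Kneser} states that $|S+S|\ge\min(1,2|S|)$ for compact subsets $S$ of the torus. Hence $v(\lambda)\ge\min(1,2v(\lambda/4))$. As $a\ge\iota$, we have $v(\lambda)<1$ for $\lambda\le2$. It follows that $v(\lambda/4)\le\frac12v(\lambda)+\frac12\one\{\lambda>2\}$. Now $M(\mu)=\int_0^\infty v(\lambda)(\lambda+\mu)^{-2}\,\md\lambda$, so
\[
M(\mu/4)=4\int_0^\infty\frac{v(\lambda/4)}{(\lambda+\mu)^2}\,\md\lambda\le2M(\mu)+1 .
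\]
By induction,
\begin{equation}\label{eq:growth}
M(4^{-k}m)\le2^{k+1}-1\qquad\text{for all }k\ge0.
\end{equation}

Next we use a version of Foster's identity for effective resistances. For $\mu>0$ put
\[
R^\mu(z)=2\int\frac{1-\cos(\xi\cdot z)}{\psi_a+\mu}\,\md\xi\le\min\big(R_a(z),4M(\mu)\big).
\]
Then
\begin{equation}\label{eq:foster}
\sum_za(z)\big(R_a(z)-R^\mu(z)\big)=2\int\psi_a\Big(\frac1{\psi_a}-\frac1{\psi_a+\mu}\Big)\md\xi=2\mu M(\mu).
\end{equation}
Let $S_k=\{z:2^{k+4}\le R_a(z)<2^{k+5}\}$, and take $\mu=4^{-k}m$. By \eqref{eq:growth} we have $R_a-R^\mu\ge2^{k+3}$ on $S_k$. So \eqref{eq:foster} gives $\sum_{z\in S_k}a(z)\le4^{-k}m$. With \eqref{eq:self} we obtain
\[
\sum_{z:\,R_a(z)\ge16}j(z)\le C\sum_{k\ge0}2^{3k/2}4^{-k}m\le Cm .
\]
For all other $z$, \eqref{eq:self} gives $j(z)\le Ca(z)$. Therefore $\psi_j\le C(\psi_a+m)$. Since also $\kappa\psi_\iota\le\psi_a$,
\[
1=M(m)\le C\int\frac{\md\xi}{\psi_j+\kappa\psi_\iota}.
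\]
The right-hand side does not depend on $a$, and it tends to zero as $\kappa\to\infty$ by dominated convergence. For large $\kappa$ this is a contradiction.
\end{proof}

\section{Flows on the infinite cluster}\label{sec:flows}

It remains to prove Lemma \ref{lem:ties}. By the theorems of Gromov and Trofimov \cite{Trofimov,TT}, either $|B_r(x)|\ge cr^3$ for all $r$, or $|B_r(x)|\asymp r^2$. The Coulhon--Saloff-Coste inequality for transitive graphs \cite{CSC,LP} gives $I(n)\ge cn^{2/3}$ in the first case and $I(n)\ge cn^{1/2}$ in the second. Applying \eqref{eq:sharp} with $S=B_r(x)$ and $n=|S|$, we get
\begin{equation}\label{eq:holes}
\p(B_r(x)\cap W=\emptyset)\le
\begin{cases}
Ce^{-cr^2}&\text{for at least cubic growth},\\
Ce^{-cr}&\text{for quadratic growth}.
\end{cases}
\end{equation}
In both cases we will choose the paths so that
\begin{equation}\label{eq:range}
\sup_x\sum_y\big(\sup_{u}\p\big(2|\gamma_u|\ge d(x,y)\big)\big)^{\delta}<\infty\qquad\text{for every }\delta>0.
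\end{equation}
If $\gamma_x$ meets $\gamma_y$, then one of the two has length at least $d(x,y)/2$. So \eqref{eq:range} and Minkowski's inequality imply that $N_x$ is tame.

\subsection{The proof of Lemma \ref{lem:ties} for at least cubic growth}

\begin{proof}
Let $\gamma_x$ be a shortest path from $x$ to $W$. By \eqref{eq:holes}, $\p(|\gamma_x|>r)\le Ce^{-cr^2}$. So $|\gamma_x|$ and $q^{-T_x}\le q^{-|\gamma_x|}$ are tame. As balls grow at most exponentially, \eqref{eq:range} holds as well.

To bound the resistance we use only $\omega^0$. We follow a counting argument of Pete; see \cite[Appendix]{CP} and \cite[Section 3]{H}. Fix a vertex $u$. Call a finite set $K\ni u$ \emph{thin} if it is connected by open edges inside $K$ and has at most $|K|^{3/5}$ open boundary edges. The probability that $K$ is connected in this way, and that its open boundary edges are exactly $i$ given edges, is at most $C^i\,\p(K_{\{u\}}=K)$. By \eqref{eq:sharp}, a thin set with $n$ vertices therefore exists with probability at most
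\[
(Cn)^{n^{3/5}}\,\p(|K_{\{u\}}|=n)\le C(Cn)^{n^{3/5}}e^{-cn^{2/3}}.
\]
Hence the largest size $\tau_u$ of a thin set is tame, where $\tau_u=0$ if there is none.

Let $u\in W$. Let $\varphi(t)$ be the least number of open boundary edges of a finite connected subset of its cluster that contains $u$ and has total degree at least $t$. By a theorem of Lyons, Morris and Schramm \cite{LMS}, \cite[Theorem 6.41]{LP}, the resistance from $u$ to infinity is at most $\sum_k2/\varphi(s_k)$, where $s_1=\deg(u)$ and $s_{k+1}=s_k+\varphi(s_k)/2$.

Here $\varphi\ge1$, and $\varphi(t)\ge ct^{3/5}$ for $t>C\tau_u$. The terms with $s_k\le C\tau_u$ contribute at most $C'(1+\tau_u)$. Among the others, those with $s_k\in[2^i,2^{i+1})$ contribute at most $C2^{-i/5}$. Thus
\[
R_x\le C\sum_u\one\{|\gamma_x|\ge d(x,u)\}(1+\tau_u).
\]
This is tame by \eqref{eq:range} and the inequalities of Minkowski and Cauchy--Schwarz.
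\end{proof}

\subsection{The proof of Lemma \ref{lem:ties} for quadratic growth}

The plan is to find a copy of the network $H$ of Lemma \ref{lem:H} inside the percolation graph, with edges replaced by paths. It is important that the lengths of these paths are controlled independently of $H$. To achieve this, we move each long edge to a nearby parallel position at which both endpoints lie in $W$.

We first need coordinates. By Trofimov's theorem \cite{Trofimov,TT}, $V$ has a $\Gamma$-invariant partition into finite blocks, on which $\Gamma$ induces a finitely generated, virtually nilpotent group with finite stabilizers. Since the growth is quadratic, this group has a subgroup $\Z^2$ of finite index. The subgroup acts freely on the blocks with finitely many orbits.

\begin{notation}
Choosing one block from each orbit gives a partition $V=\bigsqcup_{u\in\Z^2}F_u$ into finite sets, such that every translation of $\Z^2$ is induced by an element of $\Gamma$. Write $\bar x=u$ for $x\in F_u$. In this subsection $\|\cdot\|$ applied to points of $\Z^2$ is the maximum norm. We put $V_n(u)=\{x:\|\bar x-u\|\le n\}$ and $V_n=V_n(0)$. Fix $L$ such that $\|\bar x-\bar y\|\le L$ for every short edge $\{x,y\}$, and $d(x,y)\le L$ whenever $\|\bar x-\bar y\|\le1$. For $V=\Z^2$ one can take $F_u=\{u\}$.
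\end{notation}

Let $\gamma_x$ be a self-avoiding path of short edges from $x$ to $W$ with the least possible number of $\omega^0$-closed edges, stopped at its first visit to $W$. In particular $\pi(x)=x$ for $x\in W$.

\begin{lemma}\label{lem:T}
We have $\p(T_x>t)\le Ce^{-ct^2}$, and the family $|\gamma_x|$ is tame.
\end{lemma}

\begin{proof}
Suppose that $T_x>2t$ for an integer $t$. For $0\le i<t$, let $U_i$ be the set of vertices that can be reached from $B_t(x)$ by a path with at most $i$ closed edges. These sets avoid $W$, so by induction they are finite. Their edge boundaries are closed and pairwise disjoint, and each separates $B_t(x)$ from infinity. So the decreasing event $\{B_t(x)\cap W=\emptyset\}$ occurs $t$ times disjointly. The BK inequality and \eqref{eq:holes} give $\p(T_x>2t)\le(Ce^{-ct})^t$.

If $|\gamma_x|\ge n$, then the first $n$ vertices of $\gamma_x$ lie in at most $T_x$ finite clusters. So either $T_x\ge\sqrt n$, or some vertex of $B_n(x)$ lies in a finite cluster of size at least $\sqrt n$. By the first part and \eqref{eq:sharp}, the probabilities of both events decay faster than any power of $n$.
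\end{proof}

Write $\omega^1=\omega'\cup\omega''$, where $\omega'$ and $\omega''$ are independent with parameter $\eta/2$. The next lemma uses the sprinkling scheme of Benjamini and Tassion \cite{BT}.

\begin{lemma}\label{lem:local}
Consider the event that any two vertices of $W\cap V_n$ are connected in $\omega^0\cup\omega'$ by a path inside $V_{3n}$. The probability that it fails decays faster than any power of $n$.
\end{lemma}

\begin{proof}
Let $n$ be large and $t=(\log n)^{2/3}$. By Lemma \ref{lem:T} we may fix a configuration $\omega^0$ in which $T_x\le t$ and $|\gamma_x|\le n^{1/4}$ for all $x\in V_{2n}$. Let $k=\lceil3\log_2n\rceil$, and $n_i=2n-i\lfloor n/k\rfloor$ for $0\le i\le k$. Split $\omega'$ into $k$ independent layers with parameter $\eta/(2k)$. Let $G_i$ be the graph on $V_{3n}$ formed by $\omega^0$ and the first $i$ layers. Let $m_i$ be the number of its components that meet $W\cap V_{n_i}$. Since $m_0\le Cn^2\le2^k$ and $n_k\ge n$, it suffices to show that
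\begin{equation}\label{eq:halve}
\p\big(m_{i+1}>\max(1,m_i/2)\big)\le\exp(-n^{1/2-o(1)}).
\end{equation}

Condition on $G_i$. We may assume that at least two of its components meet $W\cap V_{n_{i+1}}$. Let $K$ be one of them. Choose $\lceil\sqrt n\rceil$ shells $\{x:s\le\|\bar x\|\le s+L\}$ in $V_{n_i}\setminus V_{n_{i+1}}$, separated from each other and from $V\setminus V_{n_i}$ by gaps of width at least $n^{1/3}$.

Every component that meets $W\cap V_{n_{i+1}}$ contains a vertex of $W$ in each shell, because it contains the initial part of an infinite open path. So in each shell there are $x,y$ with $\|\bar x-\bar y\|\le1$, $\pi(x)\in K$ and $\pi(y)\notin K$. Note that $\pi(y)\in W\cap V_{n_i}$. Join $\pi(x)$ to $\pi(y)$ by $\gamma_x$, a shortest path from $x$ to $y$, and $\gamma_y$. This path has at most $2t+L$ closed edges, and the paths of different shells are disjoint. Hence the next layer opens them independently, each with probability at least $(c/k)^{2t+L}=n^{-o(1)}$.

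By a union bound, outside an event of probability $\exp(-n^{1/2-o(1)})$, every such $K$ is joined to another component counted by $m_i$. In that case $m_{i+1}\le m_i/2$, which proves \eqref{eq:halve}.
\end{proof}

For $z\ne0$, call $v\in\Z^2$ \emph{$z$-good} if $F_v\cup F_{v+z}\subset W$.

\begin{lemma}\label{lem:move}
There is an integer $s$ with the following property. For each $z\neq0$ there is an $\omega^0$-measurable map $\sigma_z$ from $\Z^2$ to the $z$-good sites which takes each value at most $s$ times, and the family $(\|\sigma_z(u)-u\|)_{u,z}$ is tame.
\end{lemma}

\begin{proof}
By the Harris inequality, each site is $z$-good with probability at least $\alpha=\p(x\in W)^{2|F_0|}>0$. Call a square of side $n$ \emph{rich} if it contains at least $\alpha n^2/2$ sites that are $z$-good.

In the definition of a good site, replace the condition $x\in W$ by $|K_{\{x\}}|\ge n^{1/4}$. By \eqref{eq:sharp}, this changes the count in the square with probability at most $Cn^2e^{-cn^{1/8}}$. The new count has mean at least $\alpha n^2$. It depends on at most $Cn^2$ edges, and each edge changes it by at most $C\sqrt n$. By the bounded differences inequality, it is below $\alpha n^2/2$ with probability at most $e^{-cn}$. So the probability that the square is not rich decays faster than any power of $n$, uniformly in $z$.

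Take any integer $s\ge2/\alpha$, and give each good site $s$ slots. At stage $k=0,1,\dots$, in every dyadic square of side $2^k$, match as many unmatched sites as possible to free slots in that square. Up to stage $k$, no match leaves such a square. So all sites of a rich square of side $2^k$ are matched after stage $k$. Let $\sigma_z(u)$ be the site whose slot is matched to $u$. Then $\|\sigma_z(u)-u\|$ is at most the side of the smallest rich dyadic square containing $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ties} for quadratic growth]
Lemma \ref{lem:T} shows that $q^{-T_x}$ and $|\gamma_x|$ are tame. As the growth is polynomial, it also gives \eqref{eq:range}. It remains to bound $R_x$.

Put $\bar J(z)=\sum_{y\in F_0,\,y'\in F_z}J(y,y')$ for $z\neq0$. This network arises from $J$ by contracting the sets $F_u$, so it is transient. Let $j=\eta\bar J/(2s)$, where we increase $s$ if necessary so that $\sum_zj(z)\le1$. By \eqref{eq:fourier}, $j$ satisfies the assumptions of Lemma \ref{lem:H}.

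Represent $\omega''$ by independent Poisson numbers of edges with means $\eta J_e/2$, and give each edge an independent uniform label in $\{1,\dots,s\}$. Choose one vector from each pair $\pm z$. For every chosen $z$ and every $u$, assign to the pair $\{u,u+z\}$ those edges between $F_{\sigma_z(u)}$ and $F_{\sigma_z(u)+z}$ whose label is the slot of $u$. No edge is assigned twice. Given $\mathcal F=\sigma(\omega^0,\omega')$, the numbers of assigned edges are independent Poisson variables with means $j(z)$. Together with the nearest-neighbor edges of $\Z^2$, they therefore define a copy of $H$ that is independent of $\mathcal F$. Equip it with the resistances $r$ of Lemma \ref{lem:H}, again independently of $\mathcal F$.

Fix $x\in V$. Choose a vertex $x_u\in F_u$ for each $u$, with $x_{\bar x}=x$, and put $w(u)=\pi(x_u)\in W$. We replace each edge $e$ of $H$ with endpoints $u,v$ by an open path from $w(u)$ to $w(v)$.
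\begin{itemize}
\item For a nearest-neighbor edge, we join $w(u)$ to $w(v)$ in $\omega^0\cup\omega'$.
\item For a Poisson edge, we use the corresponding edge of $\omega''$. Its endpoints lie in $W$, and we join them to $w(u)$ and $w(v)$, respectively, in $\omega^0\cup\omega'$.
\end{itemize}
By Lemmas \ref{lem:T}, \ref{lem:local} and \ref{lem:move}, this can be done with a self-avoiding path inside $V_{\rho_e}(u)\cup V_{\rho_e}(v)$. Here $\rho_e=\rho_{\{u,v\}}\ge1$ is $\mathcal F$-measurable and depends only on the pair $\{u,v\}$, and these radii form a tame family.

Let $\theta$ be the unit current from $\bar x$ to infinity in $H$. Sending $\theta(e)$ along the path of $e$, for every $e$, gives a unit flow $\Theta$ from $\pi(x)$ to infinity in $\omega^0\cup\omega^1$. At each vertex $y$ we have $\sum_{y'}|\Theta(y,y')|\le2S_y$, where
\[
S_y=\sum_u\sum_{e\ni u}|\theta(e)|\,\one\{\|\bar y-u\|\le\rho_e\}.
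\]
The estimate below also shows that these sums converge almost surely. By the Cauchy--Schwarz inequality,
\[
S_y^2\le\Big(\sum_u\sum_{e\ni u}\frac{(1+\|\bar y-u\|)^{-3}}{r(e)}\Big)
\Big(\sum_u\sum_{e\ni u}r(e)\theta(e)^2(1+\rho_e)^3\,\one\{\|\bar y-u\|\le\rho_e\}\Big).
\]
The first factor is bounded by Lemma \ref{lem:H}. Summing over $y$, we obtain
\[
R_x\le\|\Theta\|^2\le2\sum_yS_y^2\le C\sum_er(e)\theta(e)^2\rho_e^5 .
\]
Let $\alpha_{\{u,v\}}$ be the expected energy of $\theta$ on the edges between $u$ and $v$. These numbers sum to at most one by Lemma \ref{lem:H}. Since $(H,r)$ is independent of $\mathcal F$,
\[
\E[R_x\mid\mathcal F]\le C\sum_{\{u,v\}}\alpha_{\{u,v\}}\,\rho_{\{u,v\}}^5 .
\]
By Minkowski's inequality, every moment of the right-hand side is bounded uniformly in $x$. Hence $\E[R_x\mid\omega^0]$ is tame. This proves Lemma \ref{lem:ties}, and with it Theorem \ref{theo:main}.
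\end{proof}

\begin{remark}\label{rem:line}
On $\Z$ no finite-range truncation percolates, so Theorem \ref{theo:input} is not available. If all nearest-neighbor edges are declared open, we can take them as $\omega^0$. Then $W=\Z$, the paths $\gamma_x$ are trivial, and Lemma \ref{lem:H} with $d=1$ gives $\E R_x\le C$. The proofs of Section \ref{sec:cond} then yield the lower bounds of Theorem \ref{theo:main} for every transient kernel and every $\beta>0$.
\end{remark}

\end{document}
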